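\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{A short proof of the Iosevich--Koh--Pham theorem on distances and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iosevich, Koh and Pham bounded the number of isosceles triangles in a set $\E\subset\F_p^2$ in terms of its distances and rectangles, and deduced a lower bound for the number of distances. We give a short proof from first principles, using one interpolating polynomial, a $2\times2$ Wronskian and the Cauchy--Schwarz inequality. The proof also extends the range from $|\E|\ll p^{8/5}$ to $|\E|\ll p^{7/4}$, which is best possible.
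\end{abstract}

\section{Introduction}

Let $p\equiv 3\pmod 4$ be a prime. For $x=(x_1,x_2)\in\F_p^2$ put $\|x\|=x_1^2+x_2^2$, so that $\|x\|=0$ only when $x=0$. A set $\E\subset\F_p^2$ has distance set
\[\Delta(\E):=\{\|a-b\|\colon a,b\in\E\}.\]
We write $X\ll Y$ or $Y\gg X$ if $X\le CY$, where $C$ depends at most on the constants implied in the hypotheses.

The first bound of the form $|\Delta(\E)|\gg|\E|^{1/2+\epsilon}$ for small sets is due to Bourgain, Katz and Tao \cite{BKT}. Stevens and de Zeeuw \cite{SZ} obtained the exponent $8/15$, and Lund and Petridis \cite{LP} obtained $20/37$. Iosevich, Koh and Pham \cite{IKP} then reached $424/779$ by relating distances to rectangles. Larger exponents are now known. Murphy, Petridis, Pham, Rudnev and Stevens \cite{MPPRS} proved
\[|\Delta(\E)|\gg|\E|^{2/3}\quad\text{for }|\E|\le p^{4/3},\]
and Pham, Shen, Tran and Xue \cite{PSTX} recently proved $|\Delta(\E)|\gg|\E|/\log(2|\E|)$ for $|\E|\le p$.

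The aim of this note is to give a simple proof of the main theorem of \cite{IKP}. The number of isosceles triangles in $\E$ is
\[T(\E):=|\{(a,b,c)\in\E^3\colon \|a-c\|=\|b-c\|\ne0\}|.\]
A quadruple $(a,b,c,d)$ is a \textit{rectangle} if, in this cyclic order, the two sides at each vertex have dot product zero. We let $\square(\E)$ count the rectangles in $\E^4$ that are \textit{non-degenerate}, that is, not contained in a line.

\begin{theorem}\label{main}
If $\E\subset\F_p^2$ is non-empty and $|\E|\ll p^{7/4}$, then
\[T(\E)\ll|\Delta(\E)|^{\frac4{15}}|\E|^{\frac{33}{15}}+|\E|^{\frac53}|\Delta(\E)|^{\frac4{15}}\square(\E)^{\frac4{15}}\]
and
\[|\Delta(\E)|\gg\min\left\{|\E|^{\frac{12}{19}},\ \frac{|\E|^{\frac{20}{19}}}{\square(\E)^{\frac4{19}}}\right\},\]
where the second entry is read as $+\infty$ if $\square(\E)=0$.
\end{theorem}

This contains \cite[Theorem 1.1]{IKP}, which assumes $|\E|\ll p^{8/5}$ and has an additional term $|\E|^2\log|\E|$ in the first estimate.

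The proof in \cite{IKP} bounds the number of pairs of segments with a common bisector in terms of rectangles. It then applies a weighted incidence estimate from \cite{LP}, which rests on \cite{SZ} and, through it, on Rudnev's point-plane theorem \cite{R}. We use none of these steps. Rectangles enter only through a trivial \emph{lower} bound on their number, and the only other ingredient is the following estimate, which we prove in full. Here $I(\PP,\LL)$ is the number of pairs $(q,\ell)\in\PP\times\LL$ with $q\in\ell$.

\begin{theorem}\label{inc}
Let $\PP$ be a set of points and $\LL$ a set of lines in $\F_p^2$. For every integer $k>2|\LL|/p$,
\[I(\PP,\LL)\le(2k+1)|\PP|+|\LL|+\frac{4|\LL|^2}{k^2}.\]
\end{theorem}

Theorem \ref{inc} is a form of the Szemer\'edi--Trotter theorem over $\F_p$, due to Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX}; see Yu \cite{Yu} for an account of both proofs. Those proofs use the factorization of polynomials in several variables and B\'ezout's theorem. Ours counts only roots of polynomials in one variable.

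\begin{remark}
The idea of using the slope as a third variable with its own degree bound, and the degree count in Lemma \ref{contact}, come from \cite{Lew,MX}. Wronskians along lifted lines, and the sorting of lines by order of vanishing, appear in a more elaborate three-dimensional argument in \cite{PSTX}. The two-page proof of the Szemer\'edi--Trotter theorem in \cite{Two} first prunes the configuration and then, as we do, counts points on a single line. Our argument needs no pruning. We have seen only excerpts of \cite{Two}, and its algebraic step may coincide with ours, so we claim no priority for that step. What this note offers is the reduction in Section 2 and the direct form of the argument in Section 3.
\end{remark}

\section{Proof of Theorem \ref{main}}

Throughout this section,
\[n:=|\E|,\qquad D:=|\Delta(\E)|,\qquad R:=\square(\E)+2n^2.\]
Note that $T(\E)+n$ is the number of all triples in $\E^3$ with $\|a-c\|=\|b-c\|$.

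We need two lemmas. The first is deduced from Theorem \ref{inc} by the standard device of fixing one endpoint of the base, as in \cite{BKT}. The estimate itself is known \cite{MPPRS,HLR}.

\begin{lemma}\label{tri}
We have $T(\E)+n\ll n^{7/3}+n^3/p$.
\end{lemma}

\begin{proof}
There are $n^2$ triples with $a=b$. For the others, fix $a$ and translate it to the origin. The condition $\|a-c\|=\|b-c\|$ says that $c$ lies on the line $2x\cdot b=\|b\|$.

Different points $b\ne0$ give different lines. Indeed, if $b'$ gives the same line as $b$, then $b'=\lambda b$ and $\|b'\|=\lambda\|b\|$ for some $\lambda\ne0$. Hence $\lambda^2=\lambda$ and $b'=b$.

We are therefore counting incidences between $n$ points and $n-1$ lines. By Theorem \ref{inc} with $k=\lceil n^{1/3}+2n/p\rceil$, there are $O(n^{4/3}+n^2/p)$ of them. Summing over $a$ proves the lemma.
\end{proof}

\begin{lemma}\label{cs}
We have $n^3\le D\,(T(\E)+n)$ and $n^4\le p^2DR$.
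\end{lemma}

\begin{proof}
For fixed $c\in\E$, the map $a\mapsto\|a-c\|$ takes at most $D$ values on $\E$. By the Cauchy--Schwarz inequality, at least $n^2/D$ pairs $(a,b)$ satisfy $\|a-c\|=\|b-c\|$. Summing over $c$ gives the first bound.

Similarly, the map $(a,c)\mapsto(a+c,\|a-c\|)$ takes at most $p^2D$ values on $\E^2$. So at least $n^4/(p^2D)$ quadruples in $\E^4$ satisfy
\[a+c=b+d,\qquad\|a-c\|=\|b-d\|.\]
Such a quadruple has the form $(a,\,a+e,\,a+e+f,\,a+f)$ with $\|e+f\|=\|e-f\|$. Thus $e\cdot f=0$, and it is a rectangle. At most $2n^2$ of the quadruples have $e=0$ or $f=0$. The rest are non-degenerate, because a non-zero vector is not orthogonal to itself. Hence there are at most $R$ quadruples in all.
\end{proof}

\paragraph{Proof of Theorem \ref{main}:}
Since $n\le p^2$, the two lemmas give $D\gg\min\{n^{2/3},p\}\ge n^{1/2}$. Therefore $DR\gg n^{5/2}$, and also $DR\ge n^4/p^2$ by Lemma \ref{cs}. These two bounds yield, respectively,
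\[n^{\frac53}(DR)^{\frac4{15}}\gg n^{\frac73}
\qquad\text{and}\qquad
n^{\frac53}(DR)^{\frac4{15}}\ge\frac{n^3}{p}\left(\frac{p^7}{n^4}\right)^{\frac1{15}}\gg\frac{n^3}{p},\]
where the last step uses $n\ll p^{7/4}$. By Lemma \ref{tri},
\begin{equation}\label{key}
T(\E)+n\ll n^{\frac53}(DR)^{\frac4{15}}.
\end{equation}
Combining \eqref{key} with the first bound of Lemma \ref{cs}, we obtain
\begin{equation}\label{dist}
D\gg n^{\frac{20}{19}}R^{-\frac4{19}}.
\end{equation}
As $R\le3\max\{n^2,\square(\E)\}$, the two assertions follow from \eqref{key} and \eqref{dist}. $\hfill\square$

\begin{remark}
The exponent $7/4$ cannot be increased. The plane contains at most $p^5$ non-degenerate rectangles, so by averaging some $n$-element set has $\square(\E)\le p^5(n/p^2)^4=n^4/p^3$. If $n\ge p^{7/4}$, the right side of the first estimate in Theorem \ref{main} is then $O(n^{41/15}p^{-8/15})$. On the other hand, Lemma \ref{cs} gives $T(\E)\ge n^3/p-n$. The estimate therefore fails when $n/p^{7/4}\to\infty$.
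\end{remark}

\section{Proof of Theorem \ref{inc}}

For a polynomial $G\in\F_p[x,y,z]$ and a non-vertical line $\ell$ with equation $y=\alpha x+\beta$, define
\[G|_\ell:=G(t,\alpha t+\beta,\alpha)\in\F_p[t].\]
Thus $z$ records the slope. The equation $G|_\ell=0$ always means that this is the zero polynomial.

Our first lemma turns a point on many lines into a root of high multiplicity.

\begin{lemma}\label{contact}
Suppose that $\deg_zG\le k$ and that $G|_{\ell'}=0$ for $2k+1$ non-vertical lines $\ell'$ through a point $(\xi,\eta)$. Then for every non-vertical line $\ell$ through this point,
\[(t-\xi)^{k+1}\quad\text{divides}\quad(\partial_zG)|_\ell+(t-\xi)\,(\partial_yG)|_\ell.\]
\end{lemma}

\begin{proof}
Expand
\[G(\xi+s,\eta+zs,z)=\sum_jc_j(z)s^j.\]
Each factor $z$ arising from the second argument comes with a factor $s$, so $\deg c_j\le k+j$. Every $c_j$ vanishes at the $2k+1$ distinct slopes of the lines $\ell'$. Hence $c_0=\dots=c_k=0$, and the left side is divisible by $s^{k+1}$. So is its derivative with respect to $z$, which is $s\,\partial_yG+\partial_zG$ evaluated at $(\xi+s,\eta+zs,z)$. Now set $z$ equal to the slope of $\ell$, and $s=t-\xi$.
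\end{proof}

The second lemma limits the number of such roots. It is the classical Wronskian argument familiar from Thue's method and the Mason--Stothers theorem.

\begin{lemma}\label{wr}
Let $g,v\in\F_p[t]$ have degree at most $d<p$, with $v\ne0$, and let $k\ge1$. Then at most $1+2d/k$ elements $\xi\in\F_p$ have the property that $(t-\xi)^{k+1}$ divides $g-\xi v$.
\end{lemma}

\begin{proof}
The Wronskian $W:=g'v-gv'$ is unchanged when a constant multiple of $v$ is subtracted from $g$. Choose $\lambda\in\F_p$ so that $h:=g-\lambda v$ is either zero or of degree different from $\deg v$.

If $h=0$, then $g-\xi v=(\lambda-\xi)v$. Every $\xi\ne\lambda$ in question is then a root of $v$ of multiplicity greater than $k$, and the bound follows.

If $h\ne0$, then $W=h'v-hv'$ is non-zero: its leading coefficient is $\deg h-\deg v\not\equiv0\pmod p$ times the leading coefficients of $h$ and $v$. Since $W=(g-\xi v)'v-(g-\xi v)v'$, every $\xi$ in question is a root of $W$ of multiplicity at least $k$. The bound follows from $\deg W\le2d$.
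\end{proof}

\paragraph{Proof of Theorem \ref{inc}:}
Vertical lines contribute at most $|\PP|$ incidences, so we remove them from $\LL$. Put $d:=\lfloor2|\LL|/k\rfloor<p$. The polynomials of total degree at most $d$ in $(x,y)$ and degree at most $k$ in $z$ form a space of dimension
\[\tfrac12(d+1)(d+2)(k+1)>(d+1)|\LL|.\]
Each condition $F|_\ell=0$ amounts to $d+1$ linear equations. Hence this space contains some $F\ne0$ with $F|_\ell=0$ for all $\ell\in\LL$.

For $\ell\in\LL$, let $\mu(\ell)\ge1$ be the least $j$ with $(\partial_y^jF)|_\ell\ne0$, and set $\mu(\ell)=\infty$ if there is no such $j$. If $\ell$ has slope $\alpha$ and $\mu(\ell)=\infty$, then Taylor's formula in $y$, valid because $d<p$, shows that $F(x,y,\alpha)$ is the zero polynomial. In that case $z-\alpha$ divides $F$, which can happen for at most $k$ slopes.

At each point of $\PP$, list the lines of $\LL$ through it in non-increasing order of $\mu$. Discard the first $2k$ of these incidences, or all of them if there are fewer. This discards at most $2k|\PP|$ incidences in total, including all those with $\mu(\ell)=\infty$.

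Now fix a line $\ell\in\LL$ with $\mu(\ell)<\infty$, and put
\[G:=\partial_y^{\mu(\ell)-1}F,\qquad v:=(\partial_yG)|_\ell\ne0,\qquad g:=(\partial_zG)|_\ell+tv.\]
Both $g$ and $v$ have degree at most $d$, since $\partial_y$ lowers the degree in $(x,y)$. Suppose that the incidence of $\ell$ with $(\xi,\eta)\in\PP$ was not discarded. Then at least $2k+1$ lines $\ell'\in\LL$ through $(\xi,\eta)$ have $\mu(\ell')\ge\mu(\ell)$, and $G|_{\ell'}=0$ for each of them. By Lemma \ref{contact}, $(t-\xi)^{k+1}$ divides $g-\xi v$.

Different points of $\ell$ have different values of $\xi$. By Lemma \ref{wr}, the line $\ell$ therefore keeps at most $1+2d/k\le1+4|\LL|/k^2$ incidences. Summing over $\ell$, and adding the discarded and the vertical incidences, we obtain the theorem. $\hfill\square$

\end{document}
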